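\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\hh}{\tfrac{\hbar}{2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Shifted twisted Yangians and Coulomb branches]{Shifted Twisted Yangians and Coulomb Branches: a Short Proof of the Shen--Su--Xiong Theorem}
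\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Su and Xiong constructed a homomorphism from a shifted twisted Yangian to the quantized Coulomb branch algebra of a quiver with involution. We give a short proof of their theorem in its full generality. The quadratic relations are read off from one product formula. All Serre-type relations then follow from them, in all degrees at once, by cancelling a linear factor.
\end{abstract}

\maketitle

\section{Introduction}

Braverman, Finkelberg and Nakajima \cite{BFN18} attached a quantized Coulomb branch algebra $\calA_\hbar$ to a reductive group $G$ and a representation $\bfN$. For a Dynkin quiver gauge theory, this algebra receives a homomorphism from a shifted Yangian \cite[Appendix B]{BFN19}. The homomorphism is given by difference operators of Gerasimov--Kharchev--Lebedev--Oblezin (GKLO) type \cite{GKLO05,KWWY14}. Lu, Wang and Weekes \cite{LWW25a} proposed a counterpart of this picture for twisted Yangians, based on the Drinfeld presentation of Lu and Zhang \cite{LZ24}.

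Let $Q$ be a simply-laced quiver, not necessarily of finite type, with an arrow-reversing involution $\tau$ that fixes no vertex. The involution cuts out of the quiver gauge theory a pair $(G,\bfN)=(G_V^\tau,E_V^\tau\oplus L_{W,V})$, recalled in Section~\ref{sec:quiver}. Shen, Su and Xiong proved the following result \cite[Theorem 4.3]{SSX25}.

\begin{theo}[Theorem \ref{thm:main}]
The shifted twisted Yangian $\bfY^\tau_\mu$ maps homomorphically to the algebra $\calA_\hbar[\hbar^{-1}]$ of $(G,\bfN)$. The generators $h_{i,r}$ go to equivariant cohomology classes of a point, and the generators $b_{i,s}$ go to dressed minuscule monopole operators, up to factors $\pm\hbar^{-1}$.
\end{theo}

The substance of the theorem is that certain difference operators satisfy the relations of $\bfY^\tau_\mu$. The hardest is the $\imath$Serre relation \eqref{eq:iSerre}. In \cite{SSX25} it is first reduced to lowest degree, by an induction that uses operators built from Bernoulli polynomials. The triple products of difference operators are then expanded and compared with a partial fraction decomposition. The quadratic relations are checked case by case, and the ordinary Serre relation is referred to a computation in \cite{BFN19}. Lu, Wang and Weekes \cite{LWW25b} construct GKLO representations in all quasi-split ADE types, and treat \eqref{eq:iSerre} by a reduction to lowest degree and the generating function of \cite{SSX25}. A variant with symmetric squares is proved in \cite{Wa26}, and a $K$-theoretic version in \cite{SSWX26}.

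Our proof runs as follows. We express all the operators through one family of products $\Phi_i(u)$. This gives three identities (Lemma~\ref{lem:local}), from which the quadratic relations follow uniformly. Next we regard each side of a cubic Serre relation as a function of its indices $(k_1,k_2,r)$, and let $S_1,S_2,S_3$ be the operators raising these indices. The quadratic relations imply that the two sides agree after applying $S_1+S_2-2S_3$. Both sides are finite sums of geometric progressions $\xi_1^{k_1}\xi_2^{k_2}\xi_3^r$ with $\xi_1+\xi_2\neq2\xi_3$, so this operator can be cancelled. There is thus no reduction to lowest degree, and no coefficient of a triple product of difference operators is ever computed. The only outside input is the localization formula \eqref{eq:BFN}, which holds for every $(G,\bfN)$.

Several ingredients come from earlier work. The operators are those of \cite{SSX25}. The identities of Lemma~\ref{lem:local} and the use of residues occur there in separate cases, following \cite{GKLO05,BFN19}. The recursion \eqref{eq:ellL} is a step of the induction in \cite[Proposition 6.3]{SSX25}, which follows \cite[Proposition 3.12]{LZ24} and \cite{Le93}. We prove all of these below. The idea that, modulo the quadratic relations, a Serre relation lives on a small locus of spectral parameters is familiar from the wheel conditions for shuffle algebras; see \cite{En00} and, for Yangian doubles, \cite{LPR26}. Serre relations are also deduced from the other relations, by a different argument, in \cite[Appendix A]{GTL13}. What we add is that the recursion alone determines the Serre expressions of the GKLO operators, including the inhomogeneous one.

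The proof also covers the variant of \cite{Wa26}; see Remark~\ref{rem:sym}. Involutions with fixed vertices, which are allowed in \cite{LWW25b} but not in \cite{SSX25}, are not considered here.

\section{Coulomb branches of cotangent type}

\subsection{BFN Coulomb branch}
Let $G$ and $F$ be connected complex reductive groups and let $\bfN$ be a representation of $G\times F$. Fix a maximal torus $T\subset G$, with Lie algebra $\mathfrak t$ and Weyl group $\mathbb W$. With $\calO=\CC[[z]]$ and $\calK=\CC(\!(z)\!)$, put
\[
\calR=\{(gG_\calO,x)\in G_\calK/G_\calO\times\bfN_\calO : x\in g\bfN_\calO\},\qquad
\calA_\hbar=H_*^{(G_\calO\times F_\calO)\rtimes\CC^\times}(\calR).
\]
Here $\CC^\times$ has equivariant parameter $\hbar$, and acts with weight $1$ on $z$ and weight $\frac12$ on $\bfN$. Convolution makes $\calA_\hbar$ an algebra, which contains the Gelfand--Tsetlin subalgebra $H^*_{G\times F\times\CC^\times}(\pt)$.

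Let $K$ be the fraction field of $H^*_{T\times F\times\CC^\times}(\pt)$, and let
\[
\calD=K\rtimes X_*(T)=\bigoplus_{\nu\in X_*(T)}Kd_\nu .
\]
The element $d_\nu$ commutes with $H_F^*(\pt)[\hbar]$, and $d_\nu\chi=(\chi+\langle\nu,\chi\rangle\hbar)d_\nu$ for $\chi\in\mathfrak t^*$.

We use the following facts from \cite[Section 5]{BFN18} and \cite[Appendix A(i)]{BFN19}. Localization gives an algebra embedding $\calA_\hbar\hookrightarrow\calD$, which restricts to the natural inclusion of the Gelfand--Tsetlin subalgebra in $K$. We identify $\calA_\hbar$ with its image. Let $\lambda$ be a dominant minuscule cocharacter, let $\calR_\lambda\subset\calR$ be the preimage of the $G_\calO$-orbit of $z^\lambda$, and let $f\in\CC[\mathfrak t][\hbar]$ be invariant under the stabilizer $\mathbb W_\lambda$. Then the dressed monopole operator $f[\calR_\lambda]\in\calA_\hbar$ is
\begin{equation}\label{eq:BFN}
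f[\calR_\lambda]=\sum_{w\in\mathbb W/\mathbb W_\lambda}(wf)\,
\frac{\prod_\chi\prod_{1\le n\le-\langle w\lambda,\chi\rangle}\bigl(\chi-(n-\frac12)\hbar\bigr)}
{\prod_{\alpha:\,\langle w\lambda,\alpha\rangle=1}\alpha}\,d_{w\lambda},
\end{equation}
where $\alpha$ runs over the roots of $G$, and $\chi$ over the weights of $G\times F$ on $\bfN$, with multiplicity.

\subsection{Quiver with involution}\label{sec:quiver}
Let $Q$ be a finite quiver with vertex set $Q_0$ and with $n_{ij}$ arrows from $i$ to $j$. Let $\tau$ be an involution of $Q_0$. The hypotheses of \cite{SSX25} are
\[
n_{ii}=0,\qquad n_{ij}+n_{ji}\le1,\qquad n_{ij}=n_{\tau j,\tau i},\qquad\tau i\ne i .
\]
The Cartan matrix is $c_{ij}=2\delta_{ij}-n_{ij}-n_{ji}$.

Take $Q_0$-graded vector spaces $V$ and $W$ of dimensions $(v_i)$ and $(w_i)$, with $v_i=v_{\tau i}$. We index a basis $\{e_a\}$ of $V_i$ by $A_i=\{i\}\times\{1,\dots,v_i\}$, and put $A=\bigsqcup_iA_i$. For $a=(i,k)$ write $|a|=i$ and $\bar a=(\tau i,k)$. Transposes are taken for the symmetric form $\langle e_a,e_b\rangle=\delta_{\bar a,b}$ on $V$. Set
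\begin{align*}
G_V^\tau&=\Bigl\{g\in\prod_iGL(V_i):g^t=g^{-1}\Bigr\},& G_W&=\prod_iGL(W_i),\\
E_V^\tau&=\Bigl\{f\in\bigoplus_{i\to j}\Hom(V_i,V_j):f^t=-f\Bigr\},& L_{W,V}&=\bigoplus_i\Hom(W_i,V_i).
\end{align*}
From now on $G=G_V^\tau$, $F=G_W$ and $\bfN=E_V^\tau\oplus L_{W,V}$. If $Q_0^+$ is a set of representatives of the $\tau$-orbits, then $G\simeq\prod_{i\in Q_0^+}GL(V_i)$.

Let $T$ be the diagonal torus and $x_a$ the weight of $e_a$, so that $x_{\bar a}=-x_a$. Define cocharacters $\epsilon_a$ by $\langle\epsilon_a,x_b\rangle=\delta_{a,b}-\delta_{\bar a,b}$. Write $d_a=d_{\epsilon_a}=d_{\bar a}^{-1}$, and let $\sigma_a$ be the automorphism of $K$ given by conjugation by $d_a$. We work in the coordinates
\[
p_a=-x_a-\hh ,
\]
which satisfy
\begin{equation}\label{eq:p}
p_{\bar a}=-p_a-\hbar,\qquad\sigma_ap_a=p_a-\hbar,\qquad\sigma_ap_{\bar a}=-p_a,\qquad\sigma_ap_b=p_b\quad(b\ne a,\bar a).
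\end{equation}

\subsection{Monopole operators}
Let $u$ be a central variable and let $W_i(u)=\prod_k(u-w_{i,k})$, where the $w_{i,k}$ are the weights of $W_i$. Define
\begin{equation}\label{eq:Phi}
\phi_{ij}(t)=t^{-\delta_{ij}}(t+\hh)^{n_{ij}},\qquad
\Phi_i(u)=W_{\tau i}(u)\prod_{b\in A}\phi_{i,|b|}(p_b-u).
\end{equation}
For $a\in A$, let $\Phi_i^a(u)$ be the same product with the factors $b=a$ and $b=\bar a$ omitted. Put
\[
y_a=\Phi_i^a(p_a)\,d_a\in\calD\qquad(a\in A_i),\qquad\qquad m_i=\sum_jn_{ij}v_j-n_{i,\tau i}.
\]
If $v_i>0$, let $a_i=(i,1)$ for $i\in Q_0^+$ and $a_i=(i,v_i)$ otherwise. Then $\lambda_i=\epsilon_{a_i}$ is dominant and minuscule, and its Weyl orbit is $\{\epsilon_a:a\in A_i\}$.

\begin{prop}\label{prop:mono}
If $v_i>0$ and $s\ge0$, then $p_{a_i}^s[\calR_{\lambda_i}]=(-1)^{m_i}\sum_{a\in A_i}p_a^sy_a$.
\end{prop}

\begin{proof}
We read off the coefficient of $d_a$ in \eqref{eq:BFN}. The roots in the denominator are $x_a-x_b=p_b-p_a$ for $b\in A_i\setminus\{a\}$.

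The weights of $E_V^\tau$ are the $x_b-x_{b'}$ with $|b'|\to|b|$ and $b'\ne\bar b$, where the pairs $(b',b)$ and $(\bar b,\bar b')$ are counted together once. So the weights pairing negatively with $\epsilon_a$ are the $m_i$ weights $x_b-x_a$ with $i\to|b|$ and $b\ne\bar a$. Each has pairing $-1$ and contributes $x_b-x_a-\hh=-(p_b-p_a+\hh)$.

The weights of $L_{W,V}$ pairing negatively with $\epsilon_a$ are the $x_{\bar a}-w_{\tau i,k}$. They have pairing $-1$ and together contribute $W_{\tau i}(p_a)$. The coefficient is therefore $(-1)^{m_i}p_a^s\Phi_i^a(p_a)$.
\end{proof}

\section{Shifted twisted Yangians}

Let $\alpha_i$, $\alpha_i^\vee$ and $\Lambda_i$ be the simple roots, simple coroots and fundamental coweights for $(c_{ij})$. Fix a $\tau$-invariant coweight $\mu$ and units $\zeta_i\in\CC[\hbar^{\pm1}]$ with $\zeta_i=(-1)^{\langle\alpha_i,\mu\rangle}\zeta_{\tau i}$. We write $\{x,y\}=xy+yx$, and $\Sym$ for the sum over the two orderings of $k_1,k_2$.

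\begin{defin}[{\cite[Definition 3.1]{SSX25}}]
The algebra $\bfY^\tau_\mu$ over $\CC[\hbar^{\pm1}]$ has generators $h_{i,r}$ and $b_{i,s}$, for $i\in Q_0$, $r\in\mathbb Z$ and $s\ge0$. Its relations are
\begin{align}
&h_{i,r}=0\ \text{ for }r<-\langle\alpha_i,\mu\rangle-1,\qquad h_{i,-\langle\alpha_i,\mu\rangle-1}=\zeta_i,\label{eq:lead}\\
&[h_{i,r},h_{j,s}]=0,\qquad h_{i,s}=(-1)^{s+1}h_{\tau i,s},\label{eq:hh}\\
&[h_{i,r+2},b_{j,s}]-[h_{i,r},b_{j,s+2}]=\frac{c_{ij}-c_{\tau i,j}}2\hbar\{h_{i,r+1},b_{j,s}\}\label{eq:hb}\\
&\hspace{6em}+\frac{c_{ij}+c_{\tau i,j}}2\hbar\{h_{i,r},b_{j,s+1}\}+\frac{c_{ij}c_{\tau i,j}}4\hbar^2[h_{i,r},b_{j,s}],\notag\\
&[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]-\frac{c_{ij}}2\hbar\{b_{i,r},b_{j,s}\}=-2\delta_{\tau i,j}(-1)^rh_{j,r+s+1},\label{eq:bb}
\end{align}
together with three Serre-type relations. If $c_{ij}=0$, then
\begin{equation}\label{eq:commSerre}
[b_{i,r},b_{j,s}]=\delta_{\tau i,j}(-1)^rh_{j,r+s}.
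\end{equation}
If $c_{ij}=-1$ and $j\ne\tau i$, then
\begin{equation}\label{eq:Serre}
\Sym\,[b_{i,k_1},[b_{i,k_2},b_{j,r}]]=0.
\end{equation}
If $c_{ij}=-1$ and $j=\tau i$, then
\begin{equation}\label{eq:iSerre}
\Sym\,[b_{i,k_1},[b_{i,k_2},b_{j,r}]]=\Sym\,\frac43(-1)^{k_1}\sum_{n\ge0}3^{-n}[b_{i,k_2+n},h_{j,k_1+r-n}].
\end{equation}
The last sum is finite by \eqref{eq:lead}.
\end{defin}

\begin{rem}
In \cite{SSX25} the same presentation is written over $\CC(\hbar)$. We use its $\CC[\hbar^{\pm1}]$-form, since that is the one which maps to $\calA_\hbar[\hbar^{-1}]$. The statements over $\CC(\hbar)$ follow by extending scalars.
\end{rem}

\section{Main Results}

We take the shift and the parameters
\[
\mu=\sum_j(w_j+w_{\tau j}+c_{j,\tau j})\Lambda_j-\sum_jv_j\alpha_j^\vee,\qquad
\zeta_i=\hbar^{-1}2^{c_{i,\tau i}}(-1)^{1+m_i+v_i+w_i},
\]
and define
\begin{equation}\label{eq:H}
H_i(u)=(-1)^{1+n_{i,\tau i}}(2u)^{c_{i,\tau i}}\,\Phi_i(u)\,\Phi_{\tau i}(-u)\in K(u).
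\end{equation}
For $f\in K(u)$, let $[u^{-1}]f$ be the coefficient of $u^{-1}$ in the expansion of $f$ at $u=\infty$. By the residue theorem, it is the sum of the residues of $f$ at its finite poles. Set
\begin{equation}\label{eq:ops}
\sfh_{i,r}=\hbar^{-1}[u^{-1}]\,u^rH_i(u),\qquad\qquad\sfb_{i,s}=-\hbar^{-1}\sum_{a\in A_i}p_a^s\,y_a .
\end{equation}
These are the data of \cite[Section 4]{SSX25}. To compare the formulas, put $V_j(u)=\prod_{b\in A_j}(u-x_b)$. Then $\Phi_i(u)=W_{\tau i}(u)V_i(-u-\hh)^{-1}\prod_{i\to j}V_j(-u)$ and $V_{\tau i}(u)=(-1)^{v_i}V_i(-u)$.

\begin{lem}\label{lem:H}\leavevmode
\begin{enumerate}
\item We have $H_{\tau i}(u)=H_i(-u)$.
\item The elements $\hbar\sfh_{i,r}$ lie in the Gelfand--Tsetlin subalgebra.
\item The leading term of $H_i(u)$ at infinity is $\hbar\zeta_iu^{\langle\alpha_i,\mu\rangle}$.
\item The finite poles of $uH_i(u)$ are simple, and lie among the distinct points $p_a$ and $-p_{\bar a}=p_a+\hbar$ for $a\in A_i$. If $c_{i,\tau i}=0$, the same holds for $H_i(u)$.
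\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $c_{i,\tau i}=-n_{i,\tau i}-n_{\tau i,i}$. The product $\Phi_i(u)\Phi_{\tau i}(-u)$ is a polynomial divided by the monic polynomial $\prod_{a\in A_i}(u-p_a)(u+p_{\bar a})$, and both have coefficients in the Gelfand--Tsetlin subalgebra. This gives (2) and (4). For (3), the leading terms of $\Phi_i(u)$ and $\Phi_{\tau i}(-u)$ are
\[
u^{w_{\tau i}}(-u)^{\sum_jn_{ij}v_j-v_i}\qquad\text{and}\qquad(-u)^{w_i}u^{\sum_jn_{ji}v_j-v_i},
\]
while $\langle\alpha_i,\mu\rangle=w_i+w_{\tau i}+c_{i,\tau i}-\sum_jc_{ij}v_j$.
\end{proof}

\begin{theo}\label{thm:gklo}
There is a unique homomorphism of $H^*_{G_W}(\pt)[\hbar^{\pm1}]$-algebras
\[
\psi\colon\bfY^\tau_\mu\otimes H^*_{G_W}(\pt)\longrightarrow\calD
\]
with $\psi(h_{i,r})=\sfh_{i,r}$ and $\psi(b_{i,s})=\sfb_{i,s}$.
\end{theo}

Relations \eqref{eq:lead} and \eqref{eq:hh} hold by Lemma~\ref{lem:H}. We prove \eqref{eq:hb} and \eqref{eq:bb} in Section~\ref{sec:I}, and the Serre-type relations in Section~\ref{sec:II}.

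\begin{theo}\label{thm:main}
The map $\psi$ factors uniquely through a homomorphism
\[
\Psi\colon\bfY^\tau_\mu\otimes H^*_{G_W}(\pt)\longrightarrow\calA_\hbar[\hbar^{-1}]
\]
of $H^*_{G_W}(\pt)[\hbar^{\pm1}]$-algebras. It satisfies
\[
\Psi(h_{i,r})=\sfh_{i,r},\qquad\Psi(b_{i,s})=\hbar^{-1}(-1)^{1+m_i}\,p_{a_i}^s[\calR_{\lambda_i}],
\]
where the last expression is read as $0$ if $v_i=0$.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:H}(2) and Proposition~\ref{prop:mono}, $\psi$ sends the generators to the stated elements of the subalgebra $\calA_\hbar[\hbar^{-1}]\subset\calD$.
\end{proof}

\begin{rem}
In \cite{SSX25} the dressing is written with tautological line bundles. For $i\in Q_0^+$, their classes $c_1(\mathcal Q_i)$ and $c_1(\mathcal S_i)$ correspond to $x_{(i,1)}$ and $x_{(i,v_i)}-\hbar$. Thus $p_{a_i}$ is $-c_1(\mathcal Q_i)-\hh$ for $i\in Q_0^+$ and $c_1(\mathcal S_{\tau i})+\hh$ otherwise, and $\Psi$ is the map of \cite[Theorem 4.3]{SSX25}.
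\end{rem}

\section{Relations (I)}\label{sec:I}

\subsection{Some identities}
Put
\[
\gamma_{ij}=\frac{c_{ij}\hbar}2,\qquad g_{ij}(t)=\frac{t+\gamma_{ij}}{t-\gamma_{ij}}.
\]

\begin{lem}\label{lem:local}
Let $i,j\in Q_0$.
\begin{enumerate}
\item If $b\in A_j$, then $\sigma_bH_i(u)=g_{ij}(p_b-u)\,g_{\tau i,j}(p_b+u)\,H_i(u)$.
\item If $a\in A_i$, $b\in A_j$ and $b\ne a,\bar a$, then $y_by_a=g_{ij}(p_b-p_a)\,y_ay_b$.
\item If $a\in A_i$, then $(2p_a-\gamma_{i,\tau i})\,y_ay_{\bar a}=-\hbar\Res_{u=p_a}2uH_i(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho_{ij}(t)=\phi_{ij}(t-\hbar)/\phi_{ij}(t)$. This is $t/(t-\hbar)$ if $i=j$, it is $(t-\hh)/(t+\hh)$ if $i\to j$, and it is $1$ otherwise. Hence
\begin{equation}\label{eq:rho}
\rho_{ij}=\rho_{\tau j,\tau i},\qquad\frac{\rho_{ij}(t)}{\rho_{ji}(-t)}=g_{ij}(t).
\end{equation}
For $b\in A_j$, the automorphism $\sigma_b$ changes only the factors of \eqref{eq:Phi} indexed by $b$ and $\bar b$. By \eqref{eq:p} and $\rho_{i,\tau j}=\rho_{j,\tau i}$,
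\begin{equation}\label{eq:shift}
\frac{\sigma_b\Phi_i(u)}{\Phi_i(u)}=\frac{\rho_{ij}(p_b-u)}{\rho_{j,\tau i}(-p_b-u)}.
\end{equation}

(1) Apply \eqref{eq:shift} to both factors of \eqref{eq:H} and use \eqref{eq:rho}:
\[
\frac{\sigma_bH_i(u)}{H_i(u)}=\frac{\rho_{ij}(p_b-u)}{\rho_{j,\tau i}(-p_b-u)}\cdot\frac{\rho_{\tau i,j}(p_b+u)}{\rho_{ji}(u-p_b)}=g_{ij}(p_b-u)\,g_{\tau i,j}(p_b+u).
\]

(2) As $b\ne a,\bar a$, formula \eqref{eq:shift} also holds for $\Phi_i^a$, and $\sigma_b$ fixes $p_a$. So
\[
y_by_a=\frac{\rho_{ij}(p_b-p_a)}{\rho_{j,\tau i}(-p_a-p_b)}\,\Phi_i^a(p_a)\Phi_j^b(p_b)\,d_ad_b .
\]
Exchanging $(a,i)$ with $(b,j)$ changes only the numerator of the fraction. Now use \eqref{eq:rho}.

(3) The automorphism $\sigma_a$ fixes $\Phi^{\bar a}_{\tau i}(u)=\Phi^a_{\tau i}(u)$ and sends $p_{\bar a}$ to $-p_a$. Hence $y_ay_{\bar a}=\Phi_i^a(p_a)\Phi^a_{\tau i}(-p_a)$. Put $c=c_{i,\tau i}\in\{0,-1\}$. Writing out the factors of \eqref{eq:H} indexed by $a$ and $\bar a$ gives
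\[
2uH_i(u)=\frac{(2u)^{1+c}\,(u+p_a+\hh)^{-c}}{(u-p_a)(u-p_a-\hbar)}\,\Phi_i^a(u)\Phi^a_{\tau i}(-u).
\]
At $u=p_a$ the numerator of the fraction equals $2p_a-\gamma_{i,\tau i}$, which proves the claim.
\end{proof}

\subsection{Relation \eqref{eq:hb}}
In \eqref{eq:ops}, raising the index of $\sfh_{i,r}$ multiplies $H_i(u)$ by $u$, and raising the index of $\sfb_{j,s}$ multiplies the summand indexed by $b\in A_j$ by $p_b$. So the difference of the two sides of \eqref{eq:hb} is $-\hbar^{-2}\sum_{b\in A_j}[u^{-1}]\,u^rp_b^sC_b$, where
\[
C_b=(u-p_b-\gamma_{ij})(u+p_b+\gamma_{\tau i,j})H_i(u)y_b-(u-p_b+\gamma_{ij})(u+p_b-\gamma_{\tau i,j})y_bH_i(u).
\]
Since $y_bH_i(u)=(\sigma_bH_i(u))y_b$, Lemma~\ref{lem:local}(1) says that $C_b=0$.

\subsection{Relation \eqref{eq:bb}}
Let $\Delta_{ij}(r,s)$ be the left side of \eqref{eq:bb}, evaluated on the operators \eqref{eq:ops}. Moving all coefficients to the left gives
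\begin{align*}
\hbar^2\Delta_{ij}(r,s)=\sum_{a\in A_i,\ b\in A_j}\Bigl(&(p_a-\sigma_ap_b-\gamma_{ij})\,p_a^r(\sigma_ap_b)^s\,y_ay_b\\
&+(p_b-\sigma_bp_a-\gamma_{ij})\,(\sigma_bp_a)^rp_b^s\,y_by_a\Bigr).
\end{align*}
If $b\ne a,\bar a$, the two terms cancel by Lemma~\ref{lem:local}(2). If $b=a$, both vanish, because $p_a-\sigma_ap_a=\hbar=\gamma_{ii}$. Only the terms with $b=\bar a$ remain. In particular $\Delta_{ij}=0$ unless $j=\tau i$, and in that case
\[
\hbar^2\Delta_{ij}(r,s)=\sum_{a\in A_i}p_a^r(-p_a)^s(2p_a-\gamma_{ij})y_ay_{\bar a}+\sum_{b\in A_j}(-p_b)^rp_b^s(2p_b-\gamma_{ij})y_by_{\bar b}.
\]
Let $f(u)=-2\hbar(-u)^ru^{s+1}H_j(u)$. By Lemma~\ref{lem:local}(3), the term indexed by $b$ is $\Res_{u=p_b}f(u)$. Since $H_j(-u)=H_i(u)$, the term indexed by $a$ is $\Res_{u=p_a}(-f(-u))=\Res_{u=-p_a}f(u)$. By Lemma~\ref{lem:H}(4), every finite pole of $f$ has been counted exactly once. Therefore
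\begin{equation}\label{eq:Delta}
\Delta_{ij}(r,s)=\hbar^{-2}[u^{-1}]f=-2(-1)^r\sfh_{j,r+s+1}\qquad(j=\tau i).
\end{equation}
This proves \eqref{eq:bb}.

\section{Relations (II)}\label{sec:II}

\subsection{A cancellation lemma}
Consider functions $X\colon\mathbb Z_{\ge0}^n\to\calD$. The ring $K[S_1,\dots,S_n]$ acts on them: $K$ acts by left multiplication, and $S_m$ raises the $m$-th argument by one. We say that $X$ is \emph{supported on} $\Omega\subset K^n$ if
\[
X(k_1,\dots,k_n)=\sum_{\xi\in\Omega}\xi_1^{k_1}\cdots\xi_n^{k_n}X_\xi
\]
for some elements $X_\xi\in\calD$, only finitely many of which are nonzero.

\begin{lem}\label{lem:cancel}
Let $L$ and $R$ be supported on $\Omega$, and let $\ell\in K[S_1,\dots,S_n]$ have no zero on $\Omega$. If $\ell L=\ell R$, then $L=R$.
\end{lem}

\begin{proof}
Put $X=L-R$. For every polynomial $f$ we have $0=(f\ell X)(0)=\sum_\xi f(\xi)\ell(\xi)X_\xi$. Choose $f$ to be $1$ at a given point $\xi$ of this finite sum and $0$ at the others. Then $\ell(\xi)X_\xi=0$, so $X_\xi=0$.
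\end{proof}

We apply this to products of the sets
\[
P_i=\{p_a+n\hbar:a\in A_i,\ n\in\mathbb Z\}\subset K.
\]
By \eqref{eq:p}, each $P_i$ is stable under all the $\sigma_b$, and $-P_i=P_{\tau i}$.

\begin{lem}\label{lem:support}\leavevmode
\begin{enumerate}
\item The product of $\sfb_{i_1,k_1},\dots,\sfb_{i_n,k_n}$ in any fixed order, as a function of $(k_1,\dots,k_n)$, is supported on $P_{i_1}\times\dots\times P_{i_n}$.
\item If $i\ne j$, then $S_1-S_2$ has no zero on $P_i\times P_j$, and $S_1+S_2-2S_3$ has no zero on $P_i\times P_i\times P_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), substitute \eqref{eq:ops} and move the powers to the left, using $y_bq^k=(\sigma_bq)^ky_b$ for $q\in K$. For (2), a zero would give, on setting $\hbar=0$, an equation $x_a=x_b$ or $x_a+x_{a'}=2x_b$ with $a,a'\in A_i$ and $b\in A_j$. But $b\ne a,a'$, so $\epsilon_b$ pairs positively with the right side and nonpositively with the left side.
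\end{proof}

\subsection{Relation \eqref{eq:commSerre}}
Let $c_{ij}=0$, so that $i\ne j$. Let $L(r,s)$ and $R(r,s)$ be the two sides of \eqref{eq:commSerre}, evaluated on the operators \eqref{eq:ops}. Relation \eqref{eq:bb} says that $(S_1-S_2)L=(S_1-S_2)R$. If $j\ne\tau i$, then $R=0$. If $j=\tau i$, then Lemma~\ref{lem:H}(4) gives
\[
R(r,s)=\hbar^{-1}\sum_{q\in P_j}(-q)^rq^s\Res_{u=q}H_j(u).
\]
In both cases $R$ is supported on $P_i\times P_j$. So $L=R$ by Lemmas~\ref{lem:cancel} and~\ref{lem:support}.

\subsection{Serre relations}
Let $c_{ij}=-1$ and $\ell=S_1+S_2-2S_3$. Abbreviate $X_1=\sfb_{i,k_1}$, $X_2=\sfb_{i,k_2}$ and $Y=\sfb_{j,r}$. The left side of \eqref{eq:Serre} and of \eqref{eq:iSerre} is
\[
L(k_1,k_2,r)=[X_1,[X_2,Y]]+[X_2,[X_1,Y]].
\]
The Jacobi identity gives
\[
\ell L=(S_1-S_2)[[X_1,X_2],Y]+2(S_2-S_3)[X_1,[X_2,Y]]+2(S_1-S_3)[X_2,[X_1,Y]].
\]
By \eqref{eq:bb}, and because $\tau i\ne i$, the inner brackets satisfy
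\[
(S_1-S_2)[X_1,X_2]=\hbar\{X_1,X_2\},\qquad2(S_m-S_3)[X_m,Y]=-\hbar\{X_m,Y\}+2\Delta_{ij}(k_m,r).
\]
The anticommutator terms cancel, since $[\{X_1,X_2\},Y]=[X_1,\{X_2,Y\}]+[X_2,\{X_1,Y\}]$ in any associative algebra. What remains is
\begin{equation}\label{eq:ellL}
\ell L=2\Sym\,[\sfb_{i,k_2},\Delta_{ij}(k_1,r)]=-4\delta_{\tau i,j}\Sym\,(-1)^{k_1}[\sfb_{i,k_2},\sfh_{j,k_1+r+1}].
\end{equation}
If $j\ne\tau i$, then Lemmas~\ref{lem:cancel} and~\ref{lem:support} give $L=0$. This is \eqref{eq:Serre}.

Now let $j=\tau i$, and let $R(k_1,k_2,r)$ be the right side of \eqref{eq:iSerre}, evaluated on the operators \eqref{eq:ops}. At $u=\infty$ we have $\frac13\sum_{n\ge0}(p_a/3u)^n=u/(3u-p_a)$. Also $[y_a,H_j(u)]=(\sigma_aH_j(u)-H_j(u))y_a$. Hence
\begin{equation}\label{eq:R}
R=-4\hbar^{-2}\Sym\sum_{a\in A_i}[u^{-1}]\,(-u)^{k_1}p_a^{k_2}u^r\,\eta_a(u)\,y_a,
\end{equation}
where
\[
\eta_a(u)=\frac{\sigma_a\bigl(uH_j(u)\bigr)-uH_j(u)}{3u-p_a}.
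\]
Applying $\ell$ to \eqref{eq:R} multiplies $\eta_a(u)$ by $-u+p_a-2u=-(3u-p_a)$. This clears the denominator and gives the right side of \eqref{eq:ellL}. Thus $\ell L=\ell R$.

It remains to find the support of $R$. By Lemma~\ref{lem:H}(4), the finite poles of the numerator of $\eta_a$ are simple and lie in $P_j$. The point $u=p_a/3$ is not in $P_j$, and the numerator vanishes there. Indeed, Lemma~\ref{lem:local}(1) shows that $\sigma_aH_j(u)/H_j(u)=g_{ji}(p_a-u)\,g_{ii}(p_a+u)$, and the value of this ratio at $u=p_a/3$ is
\[
g_{ji}(t)\,g_{ii}(2t)=\frac{t-\hh}{t+\hh}\cdot\frac{2t+\hbar}{2t-\hbar}=1,\qquad t=\frac{2p_a}3 .
\]
So the finite poles of $\eta_a$ are also simple and lie in $P_j$. The residue theorem turns \eqref{eq:R} into
\[
R=-4\hbar^{-2}\Sym\sum_{a\in A_i}\sum_{q\in P_j}(-q)^{k_1}p_a^{k_2}q^r\bigl(\Res_{u=q}\eta_a(u)\bigr)y_a .
\]
As $-P_j=P_i$, this is supported on $P_i\times P_i\times P_j$. Lemmas~\ref{lem:cancel} and~\ref{lem:support} now give $L=R$, which is \eqref{eq:iSerre}. This completes the proof of Theorem~\ref{thm:gklo}, and hence of Theorem~\ref{thm:main}.\qed

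\begin{rem}\label{rem:sym}
The proofs of \eqref{eq:hh}--\eqref{eq:iSerre} use nothing about the $W_i(u)$ except that they are polynomials with coefficients fixed by every $\sigma_a$. Suppose that $E_V^\tau$ is defined by $f^t=f$ instead, as in \cite{Wa26}. Then $\bfN$ gains the weights $-2x_a$ for $a\in A_i$ and $i\to\tau i$. In \eqref{eq:BFN}, such a weight multiplies the coefficient of $d_a$ by $(2x_a+\hh)(2x_a+\frac{3\hbar}2)=4p_a^2-\frac{\hbar^2}4$. So it suffices to replace $W_{\tau i}(u)$ by $(4u^2-\frac{\hbar^2}4)^{n_{i,\tau i}}W_{\tau i}(u)$, and to read $\mu$ and $\zeta_i$ from the leading terms of the new $H_i(u)$. The same proof then gives the main theorem of \cite{Wa26}.
\end{rem}

\end{document}
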